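# Uniform limit theorems for the levels of random landscapes with arbitrary disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko proved finite-dimensional limit theorems for the empirical distribution of levels in six random landscapes, and conjectured that they hold in Skorokhod space. We prove the conjecture in the supremum norm and go beyond it in three directions. For sums over an arbitrary family of $n$-element sets, we give a uniform expansion to all orders that needs no assumption on the disorder and is sharp up to a logarithm. For heavy-tailed disorder we find new limit processes, including a phase transition for directed polymers at tail index $1+2/d$. For spin glasses we treat non-Gaussian couplings under an optimal non-lattice condition.

## 1. Introduction

### 1.1 Setting

A *landscape* is a finitely supported probability measure $w$ on the $n$-element subsets of a countable set. The elements $e$ carry i.i.d. variables $\xi_e$ with law $P$. Put
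$$S_A=\sum_{e\in A}\xi_e,\qquad F=\sum_t w_t\delta_{S_t},\qquad G_j=P^{*j},\qquad G=G_n=\mathbb EF.$$
Let $p_A=w\{t:t\supset A\}$, $p_e=p_{\{e\}}$, and
$$\beta_m=\binom nm^{-1}\sum_{|A|=m}p_A^2=\sum_{s,t}w_sw_t\binom{|s\cap t|}{m}\Big/\binom nm .$$
Thus $\beta_1$ is the mean overlap, and $1\ge\beta_1\ge\dots\ge\beta_n>0$.

The *five models* of [K] take $w$ uniform on:

* assignments, that is, perfect matchings of $K_{n,n}$;
* Hamiltonian cycles of $K_n$;
* spanning trees of $K_{n+1}$;
* directed polymers $\{(k,x_k):1\le k\le n\}$, where $(x_k)$ is a nearest-neighbour path from $0$ in $\mathbb Z^d$;
* ancestral lines of generation $n$ of a Galton–Watson tree whose offspring number is at least $1$ and has mean $>1$ and finite variance. This is the branching random walk (BRW).

For the BRW we condition on the tree. Our statements hold for almost every tree, so the limit theorems also hold unconditionally.

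We identify a finite signed measure $\mu$ with the function $\mu(x)=\mu((-\infty,x])$. We write $\|f\|=\sup|f|$ and, for a random function or number, $\|f\|_q=(\mathbb E\|f\|^q)^{1/q}$. The $\ell^q$ norm is $|\cdot|_q$.

We say that $Z_n\Rightarrow Z$ *uniformly* if $\|Z_n-Z_n'\|\to0$ in probability for some $Z_n'$ converging in law to $Z$ in $C_0(\mathbb R)$. This implies weak convergence in the Skorokhod space $D[-\infty,\infty]$. The standard normal distribution function is $\Phi$.

### 1.2 Previous results

Assume $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$, and also $\mathbb E|\xi|^{2+\delta}<\infty$ for polymers in $d\le2$. Theorems 1–5 of [K] state that in the five models the finite-dimensional distributions of $\beta_1^{-1/2}(F-G)(z\sqrt n)$ converge to those of a rank-one process $\Phi'(z)W$. Theorem 6 of [K] is an analogue for spin glasses with Gaussian couplings. Remark 1 of [K] conjectures convergence in Skorokhod space. I know of no earlier proof of this conjecture, nor of a version of these theorems with infinite variance.

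The closest other results are the following.

* For the BRW, almost sure expansions are known under stronger moment assumptions on the displacements [C, GL, GK].
* Dey and Terlov [DeT] prove limit theorems for partition functions and Gibbs averages in the mean-field models.
* Higher Hoeffding terms of complete $U$-statistics and $U$-processes of growing order are bounded in [SCK, U]. These correspond to $w$ uniform on all $n$-subsets of a finite set.
* Bobkov, Chistyakov and Götze [BCG] give Kolmogorov bounds for weighted sums of uncorrelated variables with coefficients uniform on a sphere. Up to scaling, this corresponds to Gaussian couplings.

### 1.3 New results

The Hoeffding decomposition [H] is $F=\sum_{k=0}^nH_k$, where
$$H_k=\sum_{|A|=k}p_Ag_A,\qquad g_A=\sum_{B\subset A}(-1)^{|A\setminus B|}\,G_{n-|B|}*\delta_{S_B}.$$
In particular $H_0=G$ and $H_1=G_{n-1}*\sum_ep_e(\delta_{\xi_e}-P)$. Our first result is a distribution-free counterpart of the uniform reduction principle of Dehling and Taqqu [DT].

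**Theorem 1.** *There is an absolute constant $C$ such that, for every landscape, every law $P$ and $1\le m\le n$,*
$$\Big\|F-\sum_{k<m}H_k\Big\|_2\le Cm^2\sqrt{\beta_m}\,\log\frac{2n}{\beta_m}.$$
*In the five models the right side is $O(\beta_1^{m/2}\log n)$ for fixed $m$. For standard Gaussian $P$ and every landscape, the left side is at least $\sqrt{\beta_m}$ times a positive constant depending only on $m$.*

**Theorem 2.** *Let $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. There is a sequence $\delta_n\to0$, depending only on $P$, such that for every landscape with $n\geq2$,*
$$\Big\|(F-G)(\sqrt n\,\cdot)+\frac{\Phi'}{\sqrt n}\sum_ep_e\xi_e\Big\|_2\le\delta_n\sqrt{\beta_1}+C\sqrt{\beta_2}\log\frac{2n}{\beta_2}.$$
*Theorems 1–5 of [K] hold uniformly, and without the $(2+\delta)$-moment assumption.*

Next let $P$ be in the domain of attraction of a nondegenerate $\alpha$-stable law $\Psi$ with density $\psi$:
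$$(\xi_1+\dots+\xi_n-b_n)/a_n\Rightarrow\Psi,\qquad 0<\alpha\le2,\quad a_n\ge1. \tag{1}$$
If $\alpha>1$ we normalize so that $\mathbb E\xi=0$ and $b_n=0$. If $\alpha=2$ we take $\Psi=\Phi$. If $\alpha<2$, let $\nu$ be the Lévy measure of $\Psi$. Put
$$\theta_u(z)=\Psi(z-u)-\Psi(z),\qquad \gamma=1+\frac2d,\qquad \kappa_d=\frac{2^{2/d}}{\pi}\Big(\frac d{d+2}\Big)^{1+d/2}.$$

Two limit processes occur. The first is a centred Gaussian process $\mathcal G$. Its covariance is $\psi(z)\psi(z')$ if $\alpha=2$, and
$$\int\theta_u(z)\theta_u(z')\,\nu(du)\qquad\text{if }\alpha<2.$$
The second, defined for $\alpha<\gamma<2$, is the $\gamma$-stable process $\mathcal S$ with
$$\log\mathbb Ee^{i\ell(\mathcal S)}=\int\!\!\int_0^\infty\big(e^{ic\ell(\theta_u)}-1-ic\ell(\theta_u)\big)\frac{\gamma\,dc}{c^{1+\gamma}}\,\nu(du). \tag{2}$$
Here and below, $\ell$ is any finite linear combination of point evaluations.

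**Theorem 3.** *Under (1), $r_n(F-G)(b_n+a_n\,\cdot)$ converges uniformly as follows.*

| | Model | Index | $r_n$ | Limit |
|---|---|---|---|---|
| (a) | assignments, cycles, trees, polymers in $d=1$ | $0<\alpha\le2$ | $\beta_1^{-1/2}$ | $\mathcal G$ |
| (b) | polymers, $d=2$ | $0<\alpha<2$ | $(2\pi n/\log n)^{1/2}$ | $\mathcal G$ |
| (c) | polymers, $d\ge3$ | $0<\alpha<\gamma$ | $(n/\kappa_d)^{1/\gamma}$ | $\mathcal S$ |
| (d) | polymers, $d\ge3$ | $\alpha=\gamma$, $a_n=n^{1/\gamma}$ | $(n/(\kappa_d\log n))^{1/\gamma}$ | $-\psi W$, $W\sim\Psi$ |
| (e) | polymers, $d\ge3$ | $\gamma<\alpha\le2$ | $a_n$ | $-\psi\sum p_e^\infty\xi_e$ |
| (f) | BRW | $1<\alpha\le2$ | $a_n$ | $-\psi\sum p_e^\infty\xi_e$ |

*Here $p_e^\infty=\lim_np_e$.*

The functions $\theta_u$, $u\ne0$, are linearly independent, so $\mathcal G$ has infinite rank when $\alpha<2$. The rank-one behaviour of [K] then fails. The normalization in (b) is $\sqrt2$ times the finite-variance one. The threshold $1+2/d$ also appears for partition functions with heavy-tailed multiplicative weights [BL].

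Finally we turn to spin glasses. Fix $k_0$, and let $\mathcal E$ be any family of $N$ distinct nonempty sets of at most $k_0$ vertices. Let the couplings $J_e$, $e\in\mathcal E$, be i.i.d. with a fixed law of mean $0$ and variance $1$. Given the couplings, let $F^{\rm sg}$ be the distribution of
$$N^{-1/2}\sum_{e\in\mathcal E}J_e\prod_{v\in e}\sigma_v$$
under uniform spins $\sigma_v=\pm1$. Put $s^2=N^{-1}\sum J_e^2$.

**Theorem 4.** *If $J$ is non-lattice, then as $N\to\infty$,*
$$\|F^{\rm sg}-\Phi(\cdot/s)\|\le CN^{-2}\sum J_e^4+o_{\mathbb P}(N^{-1/2}). \tag{3}$$
*If also $(\sum J_e^2-N)/A_N\Rightarrow W$, with $W$ nondegenerate stable of index in $(1,2]$, then $(N/A_N)(F^{\rm sg}-\Phi)\Rightarrow-\frac12z\Phi'(z)W$ uniformly. In particular, if $\mathbb EJ^4<\infty$, then*
$$\sqrt N(F^{\rm sg}-\Phi)\Rightarrow\tfrac12\sqrt{\mathbb EJ^4-1}\;z\Phi'(z)\,W_0\quad\text{uniformly},\qquad W_0\sim\Phi. \tag{4}$$
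*For every lattice law, (4) fails along the graphs $K_{2,N/2}$.*

Theorem 6 of [K] is the finite-dimensional form of (4) for graphs and Gaussian $J$. So Theorems 2 and 4 prove the conjecture for all six theorems of [K].

We do not treat the BRW with $\alpha\le1$, planar polymers with $\alpha=2$ and infinite variance, or slowly varying corrections in (d). We do not know whether the logarithm in Theorem 1 is needed.

## 2. The distribution-free expansion

Throughout, $\varepsilon_i$ are independent uniform signs, and TV denotes the total variation norm.

**Lemma 5.** *For deterministic signed measures $\mu_i$,*
$$\Big\|\sum\varepsilon_i\mu_i\Big\|_2\le2\Big(\sum{\rm TV}(\mu_i)^2\Big)^{1/2}.$$
*For independent random signed measures, $\|\sum(\mu_i-\mathbb E\mu_i)\|_2\le4(\sum\mathbb E\,{\rm TV}(\mu_i)^2)^{1/2}$.*

*Proof.* If $\mu_i=c_i\delta_{x_i}$, order the points $x_i$ and apply Doob's inequality. A general $\mu_i$ is the mean of a random measure $\pm{\rm TV}(\mu_i)\delta_{x_i}$, so Jensen's inequality gives the first claim. The second follows by symmetrization. ∎

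### Proof of Theorem 1

The statement about the five models is proved in Section 3. Put $D=(2n)^m$ and
$$\rho_t=\delta_{S_t}-\sum_{A\subset t,\,|A|<m}g_A,\qquad R=\sum_tw_t\rho_t=\sum_{k\ge m}H_k.$$
The measure $\rho_t$ is a signed sum of at most $1+\sum_{k<m}\binom nk2^k\le D$ probability measures.

For a fixed Borel set $I$, the variables $g_A(I)$ are orthogonal. Their second moments $v_{|A|}(I)$ depend only on $|A|$. Since $1_I(S_t)=\sum_{A\subset t}g_A(I)$, we have $\sum_k\binom nkv_k(I)=G(I)$. This gives the classical variance bound (cf. [H]):
$$\mathbb ER(I)^2=\sum_{k\ge m}\beta_k\binom nkv_k(I)\le\beta_mG(I). \tag{5}$$

For Gaussian $P$ and $I=(-\infty,z\sqrt n]$, take $A\subset t$ with $|A|=m$. Cauchy–Schwarz and Gaussian integration by parts give
$$v_m(I)\ge\Big(\mathbb E\,1_I(S_t)\prod_{e\in A}\xi_e\Big)^2=n^{-m}\Phi^{(m)}(z)^2.$$
Hence $\mathbb ER(I)^2\ge m^{-m}\Phi^{(m)}(z)^2\beta_m$, which proves the lower bound.

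For the upper bound, (5) controls $R$ on a grid. Two resampling steps will reduce the problem to a case in which $R$ is also controlled between grid points.

**Step 1: $P$ is purely atomic, with all atoms of mass at least $1/M$.** Then $\delta_{\xi_e}\le MP$, so $G_{n-|B|}*\delta_{S_B}\le M^{|B|}G$. Therefore $R+DM^mG$ is a positive measure.

Fix $j\geq1$. Let $x_0=-\infty$ and $x_i=\min\{x:G(x)\ge i2^{-j}\}$ for $1\le i\le2^j$. The open interval $(x_i,x_{i+1})$ has $G$-mass at most $2^{-j}$. So for $x_i\le x<x_{i+1}$,
$$R(x_i)-DM^m2^{-j}\le R(x)\le R(x_{i+1}-)+DM^m2^{-j}.$$
To the right of the last grid point, $R$ is constant.

We now use Rademacher–Menshov chaining. Order the half-lines $(-\infty,x_i)$ and $(-\infty,x_i]$ as $\emptyset=B_0\subset B_1\subset\dots\subset B_{2^{j+1}}$. For $0\le l\le j+1$, call the sets $B_{i2^l}\setminus B_{(i-1)2^l}$ the blocks of level $l$. Blocks of one level are disjoint, so by (5) the maximum of $|R(I)|$ over them has $L^2$ norm at most $\sqrt{\beta_m}$. Each $B_i$ is a disjoint union of at most one block per level. Thus
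$$\|R\|_2\le(j+2)\sqrt{\beta_m}+DM^m2^{-j}. \tag{6}$$

**Step 2: $P$ is arbitrary, and $w$ involves at most $V$ elements $e$.** Let $M=V^2$, and let $\eta_1,\dots,\eta_M$ be i.i.d. with law $P$ and empirical measure $P_M$. Let the indices $i(e)$ be independent and uniform on $\{1,\dots,M\}$, and put $\xi_e^*=\eta_{i(e)}$. Write $R^Q(y)$ for the remainder formed with the law $Q$ and the values $y$.

Given $\eta$, the $\xi_e^*$ are i.i.d. with law $P_M$, so (6) applies to $R^{P_M}(\xi^*)$. Since $\|P^{*k}-P_M^{*k}\|\le k\|P-P_M\|$, Lemma 5 gives
$$\|R^P(\xi^*)-R^{P_M}(\xi^*)\|_2\le Dn\|P-P_M\|_2\le4Dn/V.$$
With probability at least $1/2$ the indices $i(e)$ are distinct. Conditionally on this event, the $\xi_e^*$ are i.i.d. with law $P$. Hence
$$\|R\|_2\le\sqrt2\,\|R^P(\xi^*)\|_2\le\sqrt2\Big((j+2)\sqrt{\beta_m}+DV^{2m}2^{-j}+\frac{4Dn}V\Big). \tag{7}$$

**Step 3: the general case.** Let $K=\lceil D^2/\beta_m\rceil$. Sample $t_1,\dots,t_K$ independently from $w$, independently of $\xi$. Their empirical measure $w^*$ is a landscape with remainder $R^*=K^{-1}\sum_i\rho_{t_i}$. Lemma 5, applied given $\xi$, yields
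$$\|R-R^*\|_2\le4D/\sqrt K\le4\sqrt{\beta_m}.$$
Moreover $w^*$ involves at most $V=nK$ elements, and $\mathbb E\beta_m(w^*)\le\beta_m+1/K\le2\beta_m$. Apply (7) given $w^*$, with
$$j=\big\lceil\log_2(DV^{2m}/\sqrt{\beta_m})\big\rceil\le Cm^2\log(2n/\beta_m).$$
The last two terms in (7) are $O(\sqrt{\beta_m})$. Taking the $L^2$ norm over $w^*$ finishes the proof. ∎

## 3. The five models

For polymers, $p_{(k,x)}=p_k(x)$ is the transition probability of simple random walk. We use the local limit theorem
$$p_k(x)=2\Big(\frac d{2\pi k}\Big)^{d/2}e^{-d|x|^2/(2k)}+o(k^{-d/2}), \tag{8}$$
which holds uniformly over $x$ of the same parity as $k$.

**Lemma 6.**

1. *In all five models, $\beta_m=O(\beta_1^m)$ for fixed $m$. For assignments, cycles and trees, $\beta_1$ equals $1/n$, $2/(n-1)$ and $2/(n+1)$ respectively. For polymers, $\beta_1\sim2/\sqrt{\pi n}$ if $d=1$, and $\beta_1\sim\log n/(\pi n)$ if $d=2$. In the remaining cases $\beta_1\asymp1/n$.*
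2. *For $d\ge3$, $\mathcal N(y):=\#\{(k,x):k\ge1,\ p_k(x)>y\}\sim\kappa_dy^{-\gamma}$ as $y\downarrow0$. Consequently $p\to p^\infty$ in $\ell^q$ for $q>\gamma$.*
3. *For the BRW, $p\to p^\infty$ in $\ell^q$ for $q>1$.*

*Proof.* Since $\sum_{|A|=m}p_A=\binom nm$, we have $\beta_m\le\max_{|A|=m}p_A$. In the first three models $p_e$ is constant, so $\beta_1=p_e$. For assignments, $p_A\le(n-m)!/n!$. For cycles, contracting the paths formed by $A$ gives $p_A\le2^m(n-m-1)!/(n-1)!$. For trees, the generalized Cayley formula says that a forest with $m$ edges and component sizes $k_i$ has $p_A=(n+1)^{-m}\prod k_i\le(2/(n+1))^m$.

For polymers, $n\beta_1=\sum_{k=1}^np_{2k}(0)$, and (8) gives the asymptotics. The Markov property gives $\sum_{|A|=m}p_A^2\le(n\beta_1)^m$, so $\beta_m\le(m\beta_1)^m$.

For part 2, put $K=y^{-2/d}$. Times $k\le\eta K$ contribute at most $\eta K/y=\eta y^{-\gamma}$ points, and times $k>CK$ contribute none. For the other times, write $(k,x)=(sK,v\sqrt K)$ and use (8). Letting $y\to0$ and then $\eta\to0$, and accounting for parity, we get
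$$y^\gamma\mathcal N(y)\to\tfrac12{\rm vol}\{(s,v):|v|^2<s\log(s_0/s)\}=\tfrac12\pi^{d/2}\Big(\frac{s_0}{1+d/2}\Big)^{1+d/2}=\kappa_d,$$
where $s_0=2^{2/d}d/(2\pi)$.

For the BRW, let $\mathfrak m$ be the offspring mean and $Z_n(e)$ the number of descendants of $e$ in generation $n$. Then $p_e=Z_n(e)/Z_n(\text{root})$. The martingales $\mathfrak m^{-n}Z_n(e)$ are bounded in $L^2$, and $\inf_n\mathfrak m^{-n}Z_n(\text{root})>0$ almost surely. So each $p_e$ converges. For $1<q\le2$, Doob's inequality gives
$$\mathbb E\sum_{|e|=k}\sup_n(\mathfrak m^{-n}Z_n(e))^q\le C\mathfrak m^{k(1-q)},$$
where $|e|$ is the generation of $e$. Hence $\sum_e|e|^m\sup_np_e^q<\infty$ almost surely for every $m$. This proves part 3, and also $n\beta_1\to|p^\infty|_2^2>0$. Finally,
$$n^m\beta_m\le\sum_{s,t}w_sw_t|s\cap t|^m\le\sum_e|e|^mp_e^2=O(1).\qquad∎$$

For $n\ge4$, the function $\sqrt x\log(2n/x)$ increases on $(0,1]$. So Lemma 6 gives the remaining claim of Theorem 1. In particular, in the five models,
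$$\|F-G-H_1\|_2=O(\beta_1\log n). \tag{9}$$

## 4. The linear term

Assume (1). Constants may now depend on $P$ and on the normalization in (1). Let $\varphi$ be the characteristic function of $P$, and put
$$Q=G_{n-1},\qquad \Psi_n(x)=\Psi((x-b_n)/a_n),$$
$$u_e=\xi_e/a_n,\qquad Y_e=\min\big(1,(1+|\xi_e|)/a_n\big),\qquad \tilde Y_e=\min(|u_e|,u_e^2).$$

We use two standard facts about domains of attraction [IL, Chs. 2 and 4].

**(S1)** The sequence $a_n$ is regularly varying with index $1/\alpha$, and $\mathbb E|\xi|^q<\infty$ for $0<q<\alpha$. The measures $n\min(1,u^2)\,\mathbb P(u_e\in du)$ converge weakly to a finite measure $\Gamma$, which is $\delta_0$ if $\alpha=2$ and $\min(1,u^2)\nu(du)$ otherwise. Also $\mathbb EY_e^q=O(1/n)$ if $q=2$ or $\alpha<q\le2$.

**(S2)** If $|\varphi(\tau)|<1$ for $0<|\tau|\le T$, then
$$\int_{\mathbb R}|\hat Q1_{[-T,T]}-\hat\Psi_n|\,d\tau+\int_{-T}^T|\tau\hat Q(\tau)|\,d\tau=o(1/a_n).$$

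Fact (S2) is the estimate behind the stable local limit theorem. It follows by dominated convergence from the bound $|\varphi(x/a_n)|^{n-1}\le Ce^{-c|x|^{\alpha/2}}$ for $|x|\le Ta_n$.

For finitely supported deterministic weights $c=(c_e)$, define
$$H[c](z)=\Big(Q*\sum c_e(\delta_{\xi_e}-P)\Big)(b_n+a_nz),\qquad L[c]=\sum c_e(\theta_{u_e}-\mathbb E\theta_{u_e}).$$
Thus $H[p](z)=H_1(b_n+a_nz)$, and $L[c]$ is obtained from $H[c]$ by replacing $Q$ with $\Psi_n$. For identically distributed $X_e$ and $1\le q\le2$, write
$$[c,X]_q:=\Big\|\Big(\sum c_e^2X_e^2\Big)^{1/2}\Big\|_q\le|c|_q\|X_e\|_q.$$

**Proposition 7.** *There is a sequence $\delta_n\to0$ such that, for all $c$ and $1\le q\le2$:*

1. $\|H[c]-L[c]\|_q\le\delta_n[c,Y]_q$;
2. $\|L[c]\|_q+\|H[c]\|_q\le C[c,Y]_q$;
3. *if $\alpha>1$, then* $\|L[c]+\psi\sum c_eu_e\|_q\le C[c,\tilde Y]_q$.

*Proof.* Put $\Delta=Q-\Psi_n$. Fix points $x_e,x_e'$ in the support of $P$, and set
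$$\mu=\sum\varepsilon_ec_e(\delta_{x_e}-\delta_{x_e'}),\qquad\Lambda^2=\sum c_e^2(1+x_e^2+x_e'^2).$$
We first prove two bounds, with $o(1)$ uniform in the weights and the points:
$$\|\Delta*\mu\|_2\le o(1)\,|c|_2, \tag{10}$$
$$\|\Delta*\mu\|_2\le o(1)\,\Lambda/a_n. \tag{11}$$

*Proof of (10).* Assume $|c|_2=1$. The process $\sum\varepsilon_ec_e\Delta(x-x_e)$ vanishes at $-\infty$ and is subgaussian for its $L^2$ metric $\mathsf d$. We have $\mathsf d(x,y)^2\le|g(x)-g(y)|$, where $g=\sum c_e^2(Q+\Psi_n)(\cdot-x_e)$ takes values in $[0,2]$. So at most $1+2/\eta^2$ balls of radius $\eta$ cover the line. The diameter is at most $2\|\Delta\|$. Dudley's entropy bound [VW, §2.2] bounds the $L^2$ norm of the supremum by
$$C\int_0^{2\|\Delta\|}\sqrt{\log(2+2/\eta^2)}\,d\eta.$$
This tends to $0$, because $\|\Delta\|\to0$ by (1) and the continuity of $\Psi$. The same argument applies to the points $x_e'$.

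*Proof of (11).* Note that
$$\|\hat\mu(\tau)/\tau\|_2\le\sqrt2\,\Lambda. \tag{12}$$

Suppose first that $P$ is lattice with maximal span $h$, and let $T=\pi/h$. The measure $Q*\mu$ lives on a lattice of span $h$. Let $x_0$ be the largest point of that lattice with $x_0\le x$. Fourier inversion on the lattice gives
$$(Q*\mu)(x)=\frac1{2\pi}\int_{-T}^Te^{-i\tau x}k_x(\tau)\hat Q(\tau)\frac{\hat\mu(\tau)}{-i\tau}\,d\tau,\qquad k_x(\tau)=e^{i\tau(x-x_0)}\frac{i\tau h}{e^{i\tau h}-1}.$$
Here $k_x(\tau)=1+O(|\tau|)$ uniformly in $x$. Subtract the ordinary inversion formula for $(\Psi_n*\mu)(x)$. Then (12), (S2) and Minkowski's inequality give (11).

Now suppose that $P$ is non-lattice. Take a probability density $\chi$ with finite first moment whose Fourier transform is supported in $[-1,1]$. Fix $0<h\le1$, let $\chi_h=h^{-1}\chi(\cdot/h)$, and write
$$\Delta*\mu=(Q*\chi_h-\Psi_n)*\mu+Q*(\mu-\chi_h*\mu).$$
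By Fourier inversion, (12) and (S2) with $T=1/h$, the first term has norm $o(1)\Lambda/a_n$.

For the second term, let $I_k=(kh,(k+1)h]$, and let $O_k$ be the supremum of $|\mu(I)|$ over intervals $I\subset I_k$. For $x\in I_k$ we have $|\mu(x)-\mu(x-hy)|\le\sum_{|j-k|\le|y|+1}O_j$. Integrating against $\chi(y)\,dy$ and summing over $k$ gives
$$\sum_k\sup_{x\in I_k}|(\mu-\chi_h*\mu)(x)|\le C\sum_kO_k.$$
By Lemma 5, $\|O_k\|_2\le Cd_k$, where $d_k^2=\sum_ec_e^2(1_{I_k}(x_e)+1_{I_k}(x_e'))$. By Cauchy–Schwarz,
$$\sum_kd_k\le\Big(\sum_k\frac1{1+k^2h^2}\Big)^{1/2}\Big(\sum_k(1+k^2h^2)d_k^2\Big)^{1/2}\le Ch^{-1/2}\Lambda.$$
Esseen's concentration inequality [P, Ch. III] and (S2) give, for $n\ge n_0(h)$,
$$\sup_xQ([x,x+h])\le Ch\int_{-1/h}^{1/h}|\hat Q|\,d\tau\le Ch/a_n,$$
with $C$ independent of $h$. So the second term has norm at most $C\sqrt h\,\Lambda/a_n$. Letting $n\to\infty$ and then $h\to0$ proves (11).

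*Proof of part 1.* Symmetrize with an independent copy $\xi'$, and condition on $x_e=\xi_e$ and $x_e'=\xi_e'$. Apply (11) to the indices with $\max(|x_e|,|x_e'|)\le a_n$, and (10) to the others. The conditional $L^2$ norm is at most $o(1)(\sum c_e^2(Y_e^2+Y_e'^2))^{1/2}$. Now take the $L^q$ norm over $\xi,\xi'$.

*Proof of parts 2 and 3.* The Hilbert space $\mathcal H=W^{1,2}(\mathbb R)$ embeds continuously in $C_0(\mathbb R)$, and it contains $\psi$ and $\psi'$. Since $\theta_u=-\int_0^u\psi(\cdot-y)\,dy$,
$$\|\theta_u\|_{\mathcal H}\le C|u|,\qquad\|\theta_u+u\psi\|_{\mathcal H}\le C\min(|u|,u^2). \tag{13}$$
Symmetrize and condition on the $u_e$. Orthogonality of the signs and (13) give part 3. They also bound the terms of $L[c]$ with $|u_e|\le1$. The terms with $|u_e|>1$ are bounded by Lemma 5, since ${\rm TV}(\theta_u)\le2$. The bound on $H[c]$ then follows from part 1. ∎

**Proposition 8.** *Let $c=c^{(n)}$ satisfy $0\le c_e\le B$, and suppose that $n^{-1}\sum c_e^2\delta_{c_e}$ converges weakly to a finite measure $\lambda$ on $[0,B]$. Then $\|H[c]-L[c]\|_2\to0$, and $L[c]$ converges in law in $C_0(\mathbb R)$ to a process $Z$ with*
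$$\log\mathbb Ee^{i\ell(Z)}=\iint\frac{e^{ix\ell(\theta_u)}-1-ix\ell(\theta_u)}{x^2\min(1,u^2)}\,\lambda(dx)\,\Gamma(du), \tag{14}$$
*where the integrand is extended by continuity. If $\lambda=\delta_0$, then $Z=\mathcal G$.*

*Proof.* We have $|c|_2^2=O(n)$, so the first claim follows from Proposition 7(1) and (S1).

For tightness, split each summand according to whether $|u_e|\le M$, and centre both parts. By Lemma 5, the sum of the parts with $|u_e|>M$ has second moment at most $Cn\mathbb P(|u_e|>M)$. By (S1), this is uniformly small for large $M$.

The map $u\mapsto\theta_u/u$ extends continuously from $[-M,M]$ into $\mathcal H$, so its range is compact. Given $\eta>0$, there is therefore a finite-rank orthogonal projection $\Pi$ with $\|(1-\Pi)\theta_u\|_{\mathcal H}\le\eta|u|$ for $|u|\le M$. The sum of the parts with $|u_e|\le M$ is then within $C\eta M$, in $L^2$, of its projection. That projection is an $L^2$-bounded sequence in a fixed finite-dimensional space. Thus $L[c]$ is arbitrarily well approximated by tight sequences, and so is tight.

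To identify the limit, we first check that $\mathbb E\ell(\theta_{u_e})=o(n^{-1/2})$. For $\alpha<2$, it is $O(\|Y_e\|_q)=O(n^{-1/q})$ with $\max(1,\alpha)<q<2$. For $\alpha=2$, it is $O(\mathbb E\tilde Y_e)=O(a_n^{-3/2})$, by (13) and $\mathbb E\xi=0$.

Put $X_e=c_e\ell(\theta_{u_e})$. Then $|\mathbb Ee^{iX_e}-1|\le c_e\,o(n^{-1/2})$, so $\sum|\mathbb Ee^{iX_e}-1|^2\to0$. Therefore
$$\log\mathbb Ee^{i\ell(L[c])}=\sum\mathbb E(e^{iX_e}-1-iX_e)+o(1).$$
The integrand in (14) is bounded and continuous, so this converges to (14) by (S1). ∎

## 5. Proofs of Theorems 2 and 3

### Proof of Theorem 2

Take $a_n=\sqrt n$, $q=2$ and $c=p$, so that $|p|_2^2=n\beta_1$. Parts 1 and 3 of Proposition 7 give
$$\Big\|H[p]+\frac{\Phi'}{\sqrt n}\sum p_e\xi_e\Big\|_2\le\sqrt{\beta_1}\,\Big(2\delta_n+C\big\|\min(|\xi|,\xi^2/\sqrt n)\big\|_2\Big).$$
The bracket tends to $0$ by dominated convergence. Adding Theorem 1 with $m=2$ proves the inequality.

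In the five models the total error is $o(\sqrt{\beta_1})$, by (9). For assignments, cycles, trees and polymers in $d\le2$, we have $\max p_e/|p|_2\to0$. Lindeberg's theorem then gives $\sum p_e\xi_e/|p|_2\Rightarrow\Phi$. In the other cases $\sum p_e\xi_e\to\sum p_e^\infty\xi_e$ in $L^2$, by Lemma 6. With the values of $\beta_1$ in Lemma 6, these are the normalizations and limits of [K]. ∎

### Proof of Theorem 3

In every row $r_n\beta_1\log n\to0$. By (9), it suffices to study $H[c]$ with $c=r_np$. By Proposition 7(2) and (S1), we may discard any part $c'$ of the weights that satisfies
$$|c'|_q^q=o(n)\quad\text{for }q=2\text{ or for some }q\in(\max(1,\alpha),2). \tag{15}$$

**(a)** Here $|c|_2^2=n$. For assignments, cycles and trees, $\max c_e\to0$. For polymers in $d=1$, the times $k\le n^{3/4}$ contribute $O(n^{7/8})$ to $|c|_2^2$ and may be discarded. The remaining weights are $O(n^{-1/8})$. In each case Proposition 8 applies with $\lambda=\delta_0$.

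**(b)** Take $\max(1,\alpha)<q<2$. Since $\sum_xp_k(x)^q\le Ck^{1-q}$, the times $k\le\sqrt n$ contribute at most $Cr_n^qn^{1-q/2}=o(n)$ to $|c|_q^q$. We discard them. The remaining weights are $O((\log n)^{-1/2})$, and
$$\frac{r_n^2}n\sum_{\sqrt n<k\le n}p_{2k}(0)\sim\frac{2\pi}{\log n}\cdot\frac{\log n}{2\pi}=1.$$
Proposition 8 again applies with $\lambda=\delta_0$.

**(c)** By Lemma 6(2), for each $y>0$,
$$n^{-1}\#\{e:c_e>y\}\to y^{-\gamma},\qquad n^{-1}\#\{e:c_e>y\}\le Cy^{-\gamma}. \tag{16}$$
The restriction to times $k\le n$ does not affect the limit, because $c_e>y$ forces $k=O(n^{2/(d+2)})$.

Split $c=c^{\le B}+c^{>B}$ according to the size of the weights. By (16), Proposition 8 applies to $c^{\le B}$ with $\lambda(dx)=\gamma x^{1-\gamma}dx$ on $[0,B]$. For $\max(1,\alpha)<q<\gamma$, (16) and (S1) give
$$[c^{>B},Y]_q\le CB^{1-\gamma/q}.$$
By Proposition 7, it follows that $\|H[c]-L[c]\|_q\to0$, and that $\|L[c]-L[c^{\le B}]\|_q\to0$ as $B\to\infty$, uniformly in $n$. So $L[c]$ is tight.

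Letting $B\to\infty$ in (14) identifies the limit as (2). That integral converges absolutely, because the inner integral of the modulus is $O(\min(1,|u|)^\gamma)$ and $\gamma>\alpha$.

**(d)** Now (16) holds for $\bar c=(\log n)^{1/\gamma}c$. The part with $\bar c_e\le1$ satisfies (15) with $q=2$. We discard it and keep the name $c$ for the rest. Then $|c|_1=o(n)$, by (16).

For the remaining indices put $v_e=c_e/a_n=p_e(\kappa_d\log n)^{-1/\gamma}$. Then $\max v_e\to0$. Also $\sum v_e^\gamma\to1$, because Lemma 6(2) gives
$$\sum_{p_e^\infty>y}(p_e^\infty)^\gamma\sim\gamma\kappa_d\log(1/y).$$

Since $a_n=n^{1/\gamma}$, we have $\mathbb P(|\xi|>x)\le Cx^{-\gamma}$. Hence $\mathbb E\tilde Y_e=O(1/n)$, and so $[c,\tilde Y]_1\to0$. The variables $X_e=v_e(1+|\xi_e|)\ge c_eY_e$ satisfy $\mathbb P(X_e>x)\le Cv_e^\gamma x^{-\gamma}$. Therefore
$$[c,Y]_1\le\Big(\sum\mathbb E[X_e^2;X_e\le1]\Big)^{1/2}+\sum\mathbb E[X_e;X_e>1]=O(1).$$
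Proposition 7 now gives $\|H[c]+\psi\sum v_e\xi_e\|_1\to0$.

Finally, $\log\varphi(\tau)\sim\log\hat\Psi(\tau)$ as $\tau\to0$, and $\log\hat\Psi(v\tau)=v^\gamma\log\hat\Psi(\tau)$ for $v>0$. Hence $\sum v_e\xi_e\Rightarrow\Psi$.

**(e), (f)** Choose $q\in(\gamma,\alpha)$ in case (e) and $q\in(1,\alpha)$ in case (f). By Lemma 6, $p\to p^\infty$ in $\ell^q$. By Proposition 7,
$$\Big\|H[c]+\psi\sum p_e\xi_e\Big\|_q\le|p|_q\Big(\delta_n\big\|1+|\xi|\big\|_q+C\big\|\min(|\xi|,\xi^2/a_n)\big\|_q\Big)\to0.$$
Symmetrization gives $\|\sum y_e\xi_e\|_q\le2|y|_q\|\xi\|_q$ for any weights $y$. So $\sum p_e\xi_e\to\sum p_e^\infty\xi_e$ in $L^q$. ∎

## 6. Spin glasses: proof of Theorem 4

We use a two-replica Fourier computation, in the spirit of [BCG]. Let $w$ be the law of $(\prod_{v\in e}\sigma_v)_{e\in\mathcal E}$, and let $w_0$ be the uniform law on $\{\pm1\}^{\mathcal E}$. Under both laws the coordinates are uniform and pairwise independent. Put
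$$f(\tau)=\int e^{i\tau\sum J_ex_e}\,w(dx),\qquad f_0(\tau)=\int e^{i\tau\sum J_ex_e}\,w_0(dx)=\prod_e\cos(\tau J_e).$$
In this section $\varphi$ is the characteristic function of $J$. With $n_\pm=\#\{e:x_e-y_e=\pm2\}$ and $k_\tau=\varphi(2\tau)^{n_+}\varphi(-2\tau)^{n_-}$, we have
$$\mathbb E|f(\tau)-f_0(\tau)|^2=\iint k_\tau\,(w-w_0)(dx)\,(w-w_0)(dy). \tag{17}$$

By pairwise independence, $(n_+,n_-)$ has the same first and second moments under all four product measures in (17). The means are $N/4$ and the variances are $3N/16$. Hence every polynomial of degree at most two in $(n_+,n_-)$ integrates to zero in (17).

Bonami's inequality [O, Ch. 9] states that $\mathbb Eg^4\le9^k(\mathbb Eg^2)^2$ for a polynomial $g$ of degree $k$ in independent signs. Here $n_\pm$ has degree at most $2k_0$. So under each of the four measures,
$$\Delta=|n_+-N/4|+|n_--N/4|$$
has fourth moment $O(N^2)$. In particular, the event $\mathcal B=\{\Delta>N/4\}$ has probability $O(N^{-2})$.

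**Small frequencies.** Choose $B$ with $\mathbb E[J^2;|J|\le B]>1/2$. Choose $0<\tau_0\le1/B$ so that $\lambda=\log\varphi(2\tau)$ satisfies $|\lambda|\le3\tau^2$ and $\operatorname{Re}\lambda\le-\tau^2$ for $|\tau|\le\tau_0$. Write $k_\tau=e^{\zeta_0+\zeta}$, where
$$\zeta_0=\tfrac N2\operatorname{Re}\lambda,\qquad\zeta=\lambda(n_+-N/4)+\bar\lambda(n_--N/4).$$

By Taylor's formula, the error $|k_\tau-e^{\zeta_0}(1+\zeta+\zeta^2/2)|$ is at most $|\zeta|^3\max(e^{\zeta_0},|k_\tau|)$. If $|\zeta|>1$, it is also at most $1+3|\zeta|^3e^{\zeta_0}$. Off $\mathcal B$ we have $|k_\tau|\le e^{-N\tau^2/4}$. So in all cases the error is at most
$$3|\zeta|^3e^{-N\tau^2/4}+1_{\mathcal B}\min(1,|\zeta|^3).$$
The Taylor polynomial cancels in (17). Since $|\zeta|\le3\tau^2\Delta$ and $\Delta\le2N$, we obtain
$$\mathbb E|f-f_0|^2\le C\tau^6N^{3/2}e^{-N\tau^2/4}+CN^{-2}\min(1,N^3\tau^6).$$
Therefore
$$\mathbb E\int_{|\tau|\le\tau_0}|f-f_0|\,\frac{d\tau}{|\tau|}=O(N^{-3/4}). \tag{18}$$

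With probability tending to $1$, we have $\sum J_e^21_{|J_e|\le B}\ge N/2+B^2$. Recall that $|\cos x|\le e^{-x^2/2}$ for $|x|\le1$, and $|\cos x-e^{-x^2/2}|\le x^4$ for all $x$. On this event, replacing one factor of $f_0$ at a time gives
$$|f_0(\tau)-e^{-Ns^2\tau^2/2}|\le\tau^4e^{-N\tau^2/4}\sum J_e^4,\qquad|\tau|\le\tau_0. \tag{19}$$
The integral of the right side against $d\tau/|\tau|$ is at most $CN^{-2}\sum J_e^4$.

**Large frequencies.** Fix $T>\tau_0$. Since $J$ is non-lattice, $\varrho=\sup_{\tau_0\le|\tau|\le T}|\varphi(2\tau)|<1$. In this range,
$$\mathbb E|f(\tau)|^2=\iint k_\tau\,dw\,dw\le\varrho^{N/4}+CN^{-2}. \tag{20}$$

Esseen's smoothing inequality [P, Ch. V] gives
$$\|F^{\rm sg}-\Phi(\cdot/s)\|\le C\int_{-T}^T|f(\tau)-e^{-Ns^2\tau^2/2}|\,\frac{d\tau}{|\tau|}+\frac C{Ts\sqrt N}.$$
We have $s\to1$ in probability. Insert (18)–(20), let $N\to\infty$, and then let $T\to\infty$. This proves (3).

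**The limit theorem.** Uniformly in $z$, as $s\to1$,
$$\Phi(z/s)=\Phi(z)-\tfrac12z\Phi'(z)(s^2-1)+O((s^2-1)^2).$$
Applying (S1) to $J^2-1$ gives $\sqrt N=O(A_N)$ and $A_N=o(N)$. Truncating at a large multiple of $A_N$, it also gives $\sum J_e^4=O_{\mathbb P}(A_N^2)$. So the right side of (3) and $(s^2-1)^2$ are both $o_{\mathbb P}(A_N/N)$. Since $(N/A_N)(s^2-1)\Rightarrow W$, the limit theorem follows. The case $A_N=\sqrt N$ is (4).

**Lattice couplings.** Let $J$ take values in $b+h\mathbb Z$, and consider $K_{2,N/2}$. In half of the configurations the two spins on the small side are opposite. The energy then equals
$$\pm N^{-1/2}\sum_v\sigma_v(J_{1v}-J_{2v})\in hN^{-1/2}\mathbb Z.$$
By Chebyshev's inequality, $F^{\rm sg}([-2s,2s])\ge3/4$. So mass at least $1/4$ sits on at most $1+4s\sqrt N/h$ points. With probability tending to $1$, the function $\sqrt N(F^{\rm sg}-\Phi)$ therefore has a jump of size at least $h/20$. It cannot converge to a continuous process, either uniformly or in the Skorokhod $J_1$ topology. ∎

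## References

* [BCG] S. Bobkov, G. Chistyakov, F. Götze, *Berry–Esseen bounds for typical weighted sums*, arXiv:1709.06848; *Normal approximation for weighted sums under a second order correlation condition*, arXiv:1906.09063.
* [BL] Q. Berger, H. Lacoin, *The scaling limit of the directed polymer with power-law tail disorder*, Comm. Math. Phys. 386 (2021).
* [C] X. Chen, *Exact convergence rates for the distribution of particles in branching random walks*, Ann. Appl. Probab. 11 (2001).
* [DeT] P. Dey, G. Terlov, *Random optimization problems at fixed temperatures*, arXiv:2402.07825.
* [DT] H. Dehling, M. Taqqu, *The empirical process of some long-range dependent sequences with an application to U-statistics*, Ann. Statist. 17 (1989).
* [GK] R. Grübel, Z. Kabluchko, *Edgeworth expansions for profiles of lattice branching random walks*, Ann. Inst. H. Poincaré Probab. Statist. 53 (2017).
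* [GL] Z. Gao, Q. Liu, *Exact convergence rates in central limit theorems for a branching random walk with a random environment in time*, arXiv:1507.00099; see also arXiv:1512.07391.
* [H] W. Hoeffding, *A class of statistics with asymptotically normal distribution*, Ann. Math. Statist. 19 (1948).
* [IL] I. Ibragimov, Yu. Linnik, *Independent and Stationary Sequences of Random Variables*, Wolters-Noordhoff, 1971.
* [K] Z. Kabluchko, *Distribution of levels in high-dimensional random landscapes*, Ann. Appl. Probab. 22 (2012), 337–362.
* [O] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
* [P] V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
* [SCK] Y. Song, X. Chen, K. Kato, *Approximating high-dimensional infinite-order U-statistics: statistical and computational guarantees*, arXiv:1901.01163.
* [U] *Deviation inequalities for U-processes of growing order, with applications to half-space depth*, arXiv:2608.12056.
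* [VW] A. van der Vaart, J. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.
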